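# Refraction of a trial breather by a Peregrine gas for the focusing nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral kinetic theory predicts that a trial breather crosses a gas of Peregrine breathers ballistically, and the numerical synthesis of Roberti *et al.* (2021) supported this prediction. We prove that it is only the zero-density limit of a different law. For random $N$-breather solutions with eigenvalues at or near the branch point, the mean velocity of the trial breather contains an explicit drag term proportional to the space-time density of Peregrine breathers. The error is of second order in the density scale, uniformly in $N$. When all eigenvalues lie exactly at the branch point, the trial breather is displaced by the two-dimensional Coulomb field of the zeros of an Adler–Moser polynomial, and the departure from ballistic motion persists as $N\to\infty$.

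## I. INTRODUCTION

Many random wave fields governed by integrable equations can be treated as gases of solitons or breathers [1]. A basic probe of such a gas is a trial soliton, whose velocity is changed by the shifts it collects in collisions. This idea, due to Zakharov [2], was extended to dense gases by El and Kamchatnov [3] and to breather gases of the focusing nonlinear Schrödinger (NLS) equation by El and Tovbis [4].

Roberti *et al.* [5] synthesized Kuznetsov–Ma, Akhmediev and Peregrine gases of about 50 breathers and compared the motion of a trial Tajiri–Watanabe breather [6] with the theory of Ref. [4]. In the first two gases the velocity changed as predicted. In the Peregrine gas they saw no change. This also agrees with Ref. [4], whose interaction kernel vanishes at the branch point $\lambda=i$ of the background.

Later rigorous work has treated the integral equations of the spectral theory [7], a trial soliton in a modified KdV gas [8], soliton positions in a KdV gas [9], and the hydrodynamics of the Toda lattice [10]. A separate literature studies NLS solutions with all eigenvalues at the branch point, the rational rogue waves [11,12]. At fixed order and for large parameters they split into Peregrine breathers located at zeros of Adler–Moser polynomials [13,14]. Large orders have been analyzed for special parameters [15]. Closest to our question is Shaykin's asymptotic theory of a breather on a smooth large-scale background [16], where the velocity is that on the local plane wave. To our knowledge, none of these works determines the motion of a breather inside a Peregrine gas.

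This paper has two goals: (i) to find the velocity law in a Peregrine gas, with errors uniform in $N$; (ii) to find the trajectory itself when the spectrum is exactly at the branch point. For a trial eigenvalue $\eta$, free velocity $s_0$ and $R=\sqrt{\eta^2+1}$, the law is

$$
s=s_{\rm pw}-\frac{\pi s_0\,\rho}{|R|^2\,(|\eta|^2+|R|^2)}+O(\varepsilon^4). \tag{1}
$$

Here $\rho=O(\varepsilon^2)$ is the number of Peregrine breathers per unit area of the $(x,t)$ plane, and $s_{\rm pw}$ is the velocity on the plane wave with the same mean intensity and current. We also show that both $s=s_0$ and $s=s_{\rm pw}$ fail at order $\varepsilon^2$, even when every eigenvalue of the gas equals $i$.

Section II constructs the gases and their tau function. Section III states and proves the results. The Appendices contain the local identities and potential estimates used there.

## II. SPECTRAL CONSTRUCTION OF PEREGRINE GASES

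### A. Breathers on a plane wave

The equation is

$$
i\psi_t+\psi_{xx}+2|\psi|^2\psi=0, \tag{2}
$$

with Lax pair

$$
\Phi_x=\begin{pmatrix}-i\lambda&\psi\\-\bar\psi&i\lambda\end{pmatrix}\Phi,\qquad
\Phi_t=\begin{pmatrix}-2i\lambda^2+i|\psi|^2&i\psi_x+2\lambda\psi\\ i\bar\psi_x-2\lambda\bar\psi&2i\lambda^2-i|\psi|^2\end{pmatrix}\Phi. \tag{3}
$$

We parametrize the upper half-plane by $|k|<1$:

$$
\lambda(k)=i\,\frac{1+k^2}{1-k^2},\qquad R(k)=\sqrt{\lambda^2+1}=\frac{2ik}{1-k^2}. \tag{4}
$$

Real $k$ gives Kuznetsov–Ma breathers, imaginary $k$ gives Akhmediev breathers, and $k=0$ gives the Peregrine breather. *The index $n$ is always odd and positive unless stated otherwise.* For the plane wave $\psi=e^{2it}$, system (3) has the solutions $\chi(\pm k)$, where

$$
\chi(k)=\begin{pmatrix}(1+k)e^{it}\\(k-1)e^{-it}\end{pmatrix}e^{\theta(k)},\qquad
\theta(k)=-iR(k)\big(x+2\lambda(k)t\big)=2\sum_n(x+2int)k^n. \tag{5}
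$$

Fix a trial eigenvalue $\eta=\lambda(\kappa)$ with ${\rm Re}\,\kappa>0$, that is, off the cut $[0,i]$. Write $R=R(\kappa)$ and define

$$
s_0=-\frac{2\,{\rm Im}(\eta R)}{{\rm Im}\,R},\qquad S=|\eta|^2+|R|^2,\qquad
h_n=\frac{\bar\kappa^{\,n}-\kappa^{-n}}{2n},\qquad c=-\frac{h_1}{{\rm Im}\,R}. \tag{6}
$$

We have ${\rm Im}\,R=2(1-|\kappa|^2){\rm Re}\,\kappa/|1-\kappa^2|^2>0$ and $\eta/R=(\kappa+\kappa^{-1})/2$. The relation $R^2-\eta^2=1$ gives $S>1$ and ${\rm Im}(\eta R)=S\,{\rm Im}(\eta\bar R)$. Hence

$$
{\rm Re}\,c=\frac1{|R|^2},\qquad {\rm Im}\,c=\frac{{\rm Im}(\eta/R)}{{\rm Im}\,R}=-\frac{s_0}{2S|R|^2}. \tag{7}
$$

In these variables the position-shift kernel of Refs. [4,5] is

$$
\Delta\big(\eta,\lambda(k)\big)=\frac1{{\rm Im}\,R}\log\left|\frac{(\kappa+k)(1-\bar\kappa k)}{(\kappa-k)(1+\bar\kappa k)}\right|=4\,{\rm Re}(ck)+O(k^3).
$$

Its vanishing at $k=0$ is the origin of the ballistic prediction.

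### B. Darboux transform and tau function

Let $\varphi$ solve (3) at $\lambda=\mu$, and let $\Pi=\varphi\varphi^\dagger/|\varphi|^2$. The Darboux step

$$
\psi\mapsto\psi+4\,{\rm Im}\,\mu\;\Pi_{12},\qquad
\Phi\mapsto\Big(I-\frac{\mu-\bar\mu}{\lambda-\bar\mu}\,\Pi\Big)\Phi \tag{8}
$$

produces new solutions of (2) and (3). Take nonzero $k_1,\dots,k_N$ with distinct squares, and constants $b_j\in\mathbb C$. Applying (8) successively with the (already transformed) vectors

$$
\varphi_j=e^{b_j}\chi(k_j)-e^{-b_j}\chi(-k_j)
$$

gives the $N$-breather $\psi$ and turns $\chi(k)$ into a vector $\Phi(k)$.

For $\sigma\in\{\pm1\}^N$ let $P_n(\sigma)=\sum_j(\sigma_jk_j)^n$. For a complex sequence $T=(T_1,T_3,\dots)$ define

$$
\Theta(T)=\sum_\sigma\Theta_\sigma,\qquad
\Theta_\sigma=\prod_j\sigma_je^{\sigma_jb_j}\prod_{j<l}(\sigma_lk_l-\sigma_jk_j)\;\exp\Big(2\sum_nT_nP_n(\sigma)\Big). \tag{9}
$$

A shift $T\to T+v$ is equivalent to $b_j\to b_j+2\sum_nv_nk_j^n$. Let $\xi_n$ be independent, centered, circular complex Gaussians with $\mathbb E|\xi_n|^2=1/(4n)$, and set

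$$
\tau(T)=\mathbb E_\xi|\Theta(T+\xi)|^2,\qquad u=\log\tau. \tag{10}
$$

The physical point is $T_n=x+2int$. The value of $u$ there is also written $u(x,t)$, or $u(z)$ with $z=x+2it$.

**Proposition.** *If all $|k_j|<|\kappa|$, then*

$$
|\Phi(\pm\kappa)|^2=A\,|e^{\pm\theta(\kappa)}|^2\,\frac{\tau(T\pm h)}{\tau(T)}, \tag{11}
$$

*where $A>0$ depends neither on $x,t$ nor on the sign.*

This is a version of Sato's formula [17]. Formula (10) is a Gaussian form of the Cauchy identity, akin to the sum-of-squares representation of Ref. [11]. We include the short derivation.

*Proof.* For solutions $\chi,\chi'$ of (3) at $\lambda,\lambda'$ put $G(\chi',\chi)=i\chi'^\dagger\chi/(\lambda-\bar\lambda')$. Multiplying out the matrices in (8) shows that one step replaces $G(\chi',\chi)$ by

$$
G(\chi',\chi)-\frac{G(\chi',\varphi)G(\varphi,\chi)}{G(\varphi,\varphi)}.
$$

This is Gaussian elimination. Therefore $|\Phi(\kappa)|^2=2\,{\rm Im}\,\eta\;\Gamma_{N+1}/\Gamma_N$, where $\Gamma_N=\det G(\varphi_j,\varphi_l)$ and $\Gamma_{N+1}$ is the same determinant with $\chi(\kappa)$ appended. By (4) and (5),

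$$
G\big(\chi(k'),\chi(k)\big)=\frac{(1-k^2)(1-\bar k'^2)}{1-k\bar k'}\,e^{\theta(k)+\overline{\theta(k')}}.
$$

Multilinearity and Cauchy's determinant formula give

$$
\Gamma_N={\rm const}\sum_{\sigma,\sigma'}\Theta_\sigma\overline{\Theta_{\sigma'}}\,
\exp\sum_{\text{all }n\ge1}\frac{P_n(\sigma)\overline{P_n(\sigma')}}{n}.
$$

The even $n$ contribute a factor independent of $\sigma,\sigma'$. The odd $n$ contribute $\mathbb E_\xi\exp\sum_n\big(2\xi_nP_n(\sigma)+2\overline{\xi_nP_n(\sigma')}\big)$. Hence $\Gamma_N={\rm const}\cdot\tau$.

Appending $\chi(\kappa)$ multiplies the whole sum by $|1-\kappa^2|^2|e^{\theta(\kappa)}|^2/(1-|\kappa|^2)$, and each $\Theta_\sigma$ by

$$
\prod_j\frac{\kappa-\sigma_jk_j}{1-\bar\kappa\sigma_jk_j}=\kappa^N\exp\sum_{\text{all }n\ge1}\frac{\bar\kappa^n-\kappa^{-n}}{n}P_n(\sigma).
$$

The odd $n$ shift $T$ by $h$, which is odd in $\kappa$. The remaining factor has a modulus independent of $\sigma$ and even in $\kappa$. ∎

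### C. Two random ensembles

Let $\varepsilon$ be small and put $L=N/\varepsilon$ and $M=N(N+1)/2$.

**Clustered gas.** The $k_j$ are arbitrary with $|k_j|\le\varepsilon$, so the eigenvalues lie within $O(\varepsilon^2)$ of $i$. The variables ${\rm Re}\,b_j$, ${\rm Im}\,b_j$ are independent. Each ${\rm Im}\,b_j$ is uniform on $[0,2\pi)$, and each ${\rm Re}\,b_j$ has any probability density bounded by 1. This is the spectral portrait of the Peregrine gas of Ref. [5], with random phases.

**Exact gas.** Put $b_j=2\sum_{n<2N}a_nk_j^n$ and let all $k_j\to0$, so that every eigenvalue equals $i$. This is the generalized Darboux transform [12]. One replaces the vectors $\varphi_j/k_j$, which are analytic in $k_j^2$, by their divided differences. After removing a constant factor, (9) becomes

$$
\Theta(T)=\det\,[\,p_{2j-l}(T)\,]_{j,l=1}^N,\qquad
\sum_{l\ge0}p_lk^l=\exp\Big(2\sum_nT_nk^n\Big), \tag{12}
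$$

with $p_l=0$ for $l<0$, and the physical point is now $T_n=a_n+x+2int$. The limiting Gram determinant is a positive multiple of $\tau>0$, so $\psi$, $\Phi$ and (11) pass to the limit.

The parameters $a_1,a_3,\dots,a_{2N-1}$ are independent. Each $a_n$ has a density bounded by $1/(\pi r_n^2)$, where $r_n=N\varepsilon^{-n}$. An example is the uniform law on any disc of radius $r_n$.

The polynomial (12) is the Adler–Moser polynomial [13], that is, the Schur function of the staircase partition. It is homogeneous of weight $M$ when $T_n$ has weight $n$. By the hook formula, the coefficient of $T_1^M$ is $2^M$ divided by a product of $M$ integers less than $2N$.

For both ensembles we use the local quantities

$$
m=|\psi|^2,\qquad J=2\,{\rm Im}(\bar\psi\psi_x),\qquad \rho=\frac{(m-1)^2}{4\pi}.
$$

For one Peregrine breather, $m-1=\partial_x^2\log(x^2+\beta^2)$ with $\beta^2=\frac14+4t^2$. Then $\int(m-1)^2dx=\pi/\beta^3$ and $\iint\rho\,dx\,dt=1$. Ankiewicz and Akhmediev proposed this integral as a count of Peregrine breathers [18].

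Write $\partial_n=\partial/\partial T_n$ and $\partial_g=\sum_n(n^2-1)(\partial_n+\bar\partial_n)$. The next two lemmas are proved in the Appendices.

**Lemma 1.** *For every solution above,*

$$
u_{xx}=m-1,\qquad u_{xt}=-J,\qquad u_{tt}+4u_{xx}=8\pi\rho+\tfrac13m_{xx}-\tfrac83\,\partial_x\partial_gu. \tag{13}
$$

**Lemma 2.** *In both ensembles, for deterministic sequences $v,v'$ with $\sum(|v_n|+|v_n'|)\varepsilon^n<\infty$,*

$$
\mathbb E|\partial_nu(T+v)|\le CN\varepsilon^n,\qquad
\mathbb E|u(T+v)-u(T+v')|\le CN\sum_n|v_n-v_n'|\,\varepsilon^n. \tag{14}
$$

Here and below $\mathbb E$ averages over the gas. Constants $C$ never depend on $N$, $\varepsilon$ or the choice of the gas within the ensembles. We write $X=O_1(\delta)$ when $\mathbb E|X|\le C\delta$.

## III. INTERACTIONS IN THE PEREGRINE GAS

### A. Position and mean velocity of the trial breather

The trial breather is added by one more step (8), with the vector $e^b\Phi(\kappa)-e^{-b}\Phi(-\kappa)$ and ${\rm Re}\,b=-x_0\,{\rm Im}\,R$. Call the result $\psi_{\rm tr}$. By (11), the norms of the two terms have the ratio $\exp[2\,{\rm Im}\,R\,(Y-x_0)]$, where

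$$
Y=x-s_0t-D(x,t),\qquad D=-\frac{u(T+h)-u(T-h)}{4\,{\rm Im}\,R}. \tag{15}
$$

Let $\psi^\pm$ be the solutions obtained from $\Phi(\pm\kappa)$ alone. They contain no trial breather: they are the limits $x_0\to\mp\infty$. For vectors $\mathbf a,\mathbf b$ with $|\mathbf b|<|\mathbf a|$, the projectors onto $\mathbf a$ and $\mathbf a-\mathbf b$ differ in norm by at most $|\mathbf b|/|\mathbf a|$. Hence

$$
|\psi_{\rm tr}-\psi^\pm|\le4\,{\rm Im}\,\eta\;e^{-2\,{\rm Im}\,R\,|Y-x_0|}\qquad\text{where }\pm(Y-x_0)>0.
$$

The trial breather is thus localized at $Y=x_0$. Its trajectory is $x=x_0+s_0t+D(x,t)$, and $D$ is its exact displacement.

Fix a smooth, compactly supported $w_0\ge0$ of integral 1. A *window* is any translate $w$ of $L^{-2}w_0(x/L,t/L)$, and $\langle f\rangle=\iint wf\,dx\,dt$. The mean velocity in the window is

$$
s_w=\frac{\int dx_0\int_{Y=x_0}w\,dx}{\int dx_0\int_{Y=x_0}w\,dt}
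=-\frac{\langle Y_t\rangle}{\langle Y_x\rangle}
=\frac{s_0+\langle D_t\rangle}{1-\langle D_x\rangle}. \tag{16}
$$

This is the distance travelled divided by the time spent, for uniformly distributed $x_0$. The level curves are oriented by $(-Y_t,Y_x)$, and the second equality is the coarea formula.

For comparison, a plane wave of intensity $m$ and current $J$ has wavenumber $K=J/(2m)$. By Galilean and scaling invariance, the trial breather moves on it with velocity

$$
s_{\rm pw}(m,J)=K-\frac{2\,{\rm Im}(\eta\tilde R)}{{\rm Im}\,\tilde R},\qquad \tilde R=\sqrt{(\eta+K/2)^2+m}. \tag{17}
$$

### B. The velocity law

**Theorem 1.** *There is $C=C(\eta,w_0)$ with the following property. Take either ensemble, any $N\ge1$, any $\varepsilon\le1/C$, any window, and $C\varepsilon^2\le\alpha<1$. With probability at least $1-\alpha$,*

$$
\left|\,s_w-s_{\rm pw}\big(\langle m\rangle,\langle J\rangle\big)+\frac{\pi s_0}{S|R|^2}\,\langle\rho\rangle\right|\le\frac{C\varepsilon^4}{\alpha^2}. \tag{18}
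$$

The extra term always opposes the free motion. Its coefficient involves only the trial eigenvalue, so no knowledge of the density of states is needed.

*Proof.* The main point is that, to leading order, the shift $h$ acts as a translation of the gas in the $(x,t)$ plane.

The translation $z\to z+h_1$ changes $T_n$ by ${\rm Re}\,h_1+in\,{\rm Im}\,h_1$. This equals $h_n$ for $n=1$ and differs from it by at most $C|\kappa|^{-n}$ otherwise. For $\varepsilon\le|\kappa|/2$, Lemma 2 gives

$$
u(T\pm h)=u(z\pm h_1)+O_1(N\varepsilon^3).
$$

Put $V={\rm Re}(c\,u_z)=\frac12{\rm Re}\,c\;u_x+\frac14{\rm Im}\,c\;u_t$. Then (15) becomes

$$
D(z)=\frac12\int_{-1}^1V(z+yh_1)\,dy+O_1(N\varepsilon^3).
$$

Lemma 2 also gives $u_x,u_t=O_1(N\varepsilon)$ and $\partial_gu=O_1(N\varepsilon^3)$. All these bounds are uniform in $(x,t)$.

Derivatives of $w$ of order $j$ have $L^1$ norm at most $CL^{-j}$. Let $\partial$ denote $\partial_x$ or $\partial_t$. The symmetric average over the segment changes $\partial w$ by $O(L^{-3})$ in $L^1$. Integrating by parts and using $L=N/\varepsilon$, we obtain

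$$
\langle\partial D\rangle=\langle\partial V\rangle+O_1(\varepsilon^4),\qquad
\langle\partial V\rangle,\ \langle m-1\rangle,\ \langle J\rangle=O_1(\varepsilon^2). \tag{19}
$$

In the same way $\langle m_{xx}\rangle=\langle u_{xxxx}\rangle$ and $\langle\partial_x\partial_gu\rangle$ are $O_1(\varepsilon^4)$. By (13),

$$
\langle u_{tt}+4u_{xx}\rangle=8\pi\langle\rho\rangle+O_1(\varepsilon^4). \tag{20}
$$

By Markov's inequality, with probability at least $1-\alpha$ all these $O_1$ terms are bounded by $C/\alpha$ times their stated orders. On this event, (16) and (19) give

$$
s_w=s_0+\langle V_t+s_0V_x\rangle+O(\varepsilon^4/\alpha^2). \tag{21}
$$

Inserting (13) and (20),

$$
\langle V_t+s_0V_x\rangle=\Big(\tfrac{s_0}2{\rm Re}\,c-{\rm Im}\,c\Big)\langle m-1\rangle
-\Big(\tfrac12{\rm Re}\,c+\tfrac{s_0}4{\rm Im}\,c\Big)\langle J\rangle
+2\pi\,{\rm Im}\,c\,\langle\rho\rangle+O(\varepsilon^4/\alpha).
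$$

It remains to linearize (17) at $m=1$, $J=0$. To first order $K=J/2$ and $\delta\tilde R=(\eta K+m-1)/(2R)$, and

$$
\delta s_{\rm pw}=K-\frac{2\,{\rm Im}(\eta\,\delta\tilde R)+s_0\,{\rm Im}\,\delta\tilde R}{{\rm Im}\,R}.
$$

Using $\eta^2/R=R-1/R$ and (7), we find exactly the coefficients of $\langle m-1\rangle$ and $\langle J\rangle$ above. The quadratic remainder is $O(\varepsilon^4/\alpha^2)$. Finally, $2\pi\,{\rm Im}\,c=-\pi s_0/(S|R|^2)$ by (7). ∎

### C. The trajectory in the exact gas

Let $z_1,\dots,z_M$ be the zeros of the polynomial $\Theta_a(z)=\Theta(a_1+z,a_3,\dots,a_{2N-1})$, and let

$$
\mathcal E(z)=\sum_{j=1}^M\frac1{z-z_j}
$$

be their complex Coulomb field. For fixed $N$ and $\varepsilon\to0$, simple zeros mark separate Peregrine breathers [14]. The next theorem concerns the opposite regime, in which $N$ is arbitrarily large at fixed $\varepsilon$. Write $\ell=\log(1/\varepsilon)$.

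**Theorem 2.** *Consider the exact gas with $\varepsilon$ small and $N\varepsilon\ge1$. Fix $B$, on which the constants may depend. For points and windows in the disc $|z|\le BL$:*

*(a) $u(z)=\log|\Theta_a(z)|^2+O_1(N^2\varepsilon^2\ell)$ and $\langle\rho\rangle=\sum_jw(z_j)+O_1(\varepsilon^4\ell)$.*

*(b) $D(z)={\rm Re}\big(c\,\mathcal E(z)\big)+O_1(N\varepsilon^2\ell)$.*

*(c) Let the free position $Z=x_0+s_0t+2it$ lie in the disc. With probability at least $1-C\varepsilon^{1/9}$, every solution $x$ of $Y(x,t)=x_0$ satisfies*

$$
\left|\,x-x_0-s_0t-\frac1{|R|^2}\,{\rm Re}\sum_{j=1}^M\frac{1-is_0/(2S)}{Z-z_j}\right|\le N\varepsilon^{5/4}. \tag{22}
$$

The natural size of the sum is $M/L\sim N\varepsilon$, so the errors in (b) and (c) are of lower order. Part (a) identifies $\langle\rho\rangle$ with the number of zeros per unit area.

*Proof of (a).* Put $T^\circ=(a_1+z,a_3,\dots)$. Then $T_1=T_1^\circ$ and $|T_n-T_n^\circ|\le nBL$. Lemma 2 gives $u(T)-u(T^\circ)=O_1(N^2\varepsilon^2)$.

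Next perform the Gaussian averages in (10) one variable at a time. Just before the average over $\xi_n$, the function is the squared norm of a polynomial in $T_n$ of degree at most $N^2$, with values in the $L^2$ space of the earlier Gaussians. Condition on the other parameters and apply Lemma 3(c) of Appendix B with $d=N^2$, $r=N\varepsilon^{-n}$ and $r_0=N$. Summing over $n$,

$$
\mathbb E\big|u(T^\circ)-\log|\Theta(T^\circ)|^2\big|\le C\sum_n\big(N\varepsilon^n+N^2\varepsilon^{2n}n\ell\big)\le CN^2\varepsilon^2\ell .
$$

This is the first claim. The second follows from (20) after integrating by parts twice, because

$$
(\partial_t^2+4\partial_x^2)\log|z-z_j|^2=8\pi\,\delta(x-{\rm Re}\,z_j)\,\delta(t-\tfrac12{\rm Im}\,z_j).
$$

*Proof of (b).* Let $f(q)$ be $u(T)$ with $T_1$ replaced by $T_1+q$, and let $f_0(q)=\log|\Theta_a(z+q)|^2$. A prime denotes $\partial/\partial q$, so $f_0'(0)=\mathcal E(z)$. By Lemma 2,

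$$
D=-\frac{f(h_1)-f(-h_1)}{4\,{\rm Im}\,R}+O_1(N\varepsilon^3).
$$

Apply Lemma 3(b) in the variable $T_1$, with $d=N^2$, $r=L$ and $q=\pm h_1$. Since $\log L\le CN\ell$, we get

$$
D={\rm Re}\big(cf'(0)\big)+O_1(N\varepsilon^2\ell).
$$

The same lemma with $q=Nc$ gives

$$
2N\,{\rm Re}\big(cf'(0)\big)=f(Nc)-f(0)+O_1(N^2\varepsilon^2\ell),
$$

and likewise for $f_0$. Part (a) also holds with $a_1$ shifted by $Nc$, so $f-f_0=O_1(N^2\varepsilon^2\ell)$ at both $q=0$ and $q=Nc$. Subtracting and dividing by $2N$ proves (b).

*Proof of (c).* We need two deterministic bounds. At $\lambda=\eta$, each Darboux factor with $\mu=i$ has singular values $1$ and $|\kappa|^2$. Hence $|D|\le C_1N$. Also, (3) gives $|\partial_x\log|\Phi(\pm\kappa)||\le{\rm Im}\,\eta$. Hence $|D_x|\le C$.

For real $y$ with $|y|\le C_1N$ put

$$
F(y)=\big|D(Z+y)-{\rm Re}\big(c\,\mathcal E(Z)\big)\big|.
$$

Part (b) and the second bound in Lemma 3(b) give $\mathbb EF(y)\le\delta:=CN\varepsilon^2\ell$. A nonnegative Lipschitz function on $[-a,a]$ satisfies $\sup F\le C\big(a^{-1}\int F+(\int F)^{1/2}\big)$. Therefore

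$$
\mathbb E\sup_{|y|\le a}F\le C\big(\delta+\sqrt{a\delta}\big).
$$

A solution of $Y=x_0$ corresponds to a root of $y=D(Z+y)$, and the left side of (22) is then $F(y)$.

First take $a=C_1N$. By Lemma 3(a), $\mathcal E(Z)=O_1(N\varepsilon)$. So all roots have $|y|\le N\varepsilon^{3/4}$, except with probability $C\varepsilon^{1/4}\sqrt\ell$.

Then take $a=N\varepsilon^{3/4}$. The supremum now has expectation at most $CN\varepsilon^{11/8}\sqrt\ell$. It exceeds $N\varepsilon^{5/4}$ with probability at most $C\varepsilon^{1/8}\sqrt\ell\le C\varepsilon^{1/9}$. ∎

### D. Failure of the ballistic law

In the exact gas, every monomial of $\Theta$ other than $T_1^M$ has degree at most $M-2$. Hence $\tau(T\pm h)\sim{\rm const}\,|z|^{2M}$ and $D\to0$ as $z\to\infty$. The *net* shift of the trial breather vanishes, in agreement with $\Delta(\eta,i)=0$. Its velocity inside the gas nevertheless differs from $s_0$.

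**Theorem 3.** *Let $s_0\ne0$, and let each $a_n$ in the exact gas be uniform on the disc $|a_n|\le N\varepsilon^{-n}$. There are a window shape $w_0$ and constants $c_0,C>0$, depending only on $\eta$, with the following property. For $\varepsilon\le1/C$ and all $N\ge1/\varepsilon$, the window centered at the origin satisfies*

$$
\frac{s_w-s_0}{s_0}\ge c_0\varepsilon^2,\qquad
\frac{s_{\rm pw}(\langle m\rangle,\langle J\rangle)-s_w}{s_0}\ge c_0\varepsilon^2 \tag{23}
$$

*with probability at least $1-C\sqrt\varepsilon$.*

Thus the trial breather is faster than on the unperturbed plane wave, but slower than on the plane wave that matches the mean field of the gas.

*Proof.* We first locate the zeros. For $|z|=L$ and $|k|=\varepsilon/2$ we have $|2\sum T_n^\circ k^n|\le3N$. Cauchy's estimate gives $|p_l|\le e^{3N}(2/\varepsilon)^l$, and so

$$
|\Theta_a(z)|\le N!\,e^{3N^2}(2/\varepsilon)^M\qquad(|z|=L).
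$$

The leading coefficient of $\Theta_a$ is at least $N^{-M}$. Jensen's formula yields

$$
\sum_j\log_+\frac{|z_j|}L\le\log N!+3N^2+M\log2\le8M.
$$

For $B>1$, at most $8M/\log B$ zeros therefore lie outside the disc $|z|<BL$.

Take $w=(BL)^{-2}w_1(|z|/BL)$, where the fixed profile $w_1$ is a positive constant on $[0,1]$ and vanishes beyond $2$. Use (21) with $\alpha=\sqrt\varepsilon$, and replace $u$ by $\log|\Theta_a|^2$ using Theorem 2(a). With probability at least $1-C\sqrt\varepsilon$,

$$
s_w-s_0=\sum_jH(z_j)+O(\varepsilon^3),\qquad
H(\zeta)=-\iint(w_t+s_0w_x)\,{\rm Re}\frac c{z-\zeta}\,dx\,dt .
$$

By scaling, $|H|\le C_2w(0)$ everywhere, with $C_2$ independent of $B$. For $|\zeta|<BL$, radial symmetry gives $\iint w\,(z-\zeta)^{-1}dx\,dt=-\frac\pi2w(0)\bar\zeta$. Differentiating in $\zeta$ and using (7),

$$
H(\zeta)=\frac\pi2w(0)\,{\rm Re}\big(c(s_0-2i)\big)=\frac\pi2w(0)\,\frac{s_0}{|R|^2}\Big(1-\frac1S\Big).
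$$

Since $S>1$, we can fix $B$ so large that the outer zeros change $\sum_jH(z_j)$ by less than half of $MH(0)$. As $Mw(0)\ge{\rm const}\cdot\varepsilon^2$, the first inequality follows for small $\varepsilon$.

For large $B$ we also have $\sum_jw(z_j)\ge Mw(0)/2$. The second inequality then follows from Theorems 1 and 2(a). ∎

The velocity change acts over a time of order $L$. It produces displacements of order $N\varepsilon$, which for large $N$ far exceed the width of the trial breather. In the simulation of Ref. [5] the cluster had width $10^{-4}$. An effect of relative order $\varepsilon^2\lesssim10^{-4}$ would not be expected to show in those plots.

## IV. CONCLUSIONS

We have replaced the ballistic law for the Peregrine gas by the velocity law (18), with error bounds uniform in the number of breathers. For a gas with spectrum exactly at the branch point, we have also obtained the trajectory (22). Each Peregrine breather causes no net shift, but it displaces the trial breather by an amount inversely proportional to their space-time separation. At positive density these contributions add up to a change of velocity. An equation of state built on a density of states concentrated at $\lambda=i$ misses this change.

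The results require $\varepsilon$ to be small, though fixed as $N\to\infty$, and they use the randomness of the norming constants. The particular constants used in Ref. [5] do not belong to either ensemble, and no lower bound on $\langle\rho\rangle$ is claimed for the clustered gas. Theorem 2(a) counts Peregrine breathers over large windows and does not locate individual peaks. Formula (15) is exact at every density and may serve as a starting point for dense Peregrine gases.

## APPENDIX A: LOCAL IDENTITIES

We prove Lemma 1 by expanding (11) at large $\eta$. Take $\kappa=e^{-y}$ with $y\to0^+$, so that $\eta=i\beta$ with $\beta=\coth y$.

The ratio $\gamma=\Phi_2/\Phi_1$ is rational in $\kappa$ and vanishes at $\kappa=1$. It solves $\gamma_x=-\bar\psi-2\beta\gamma-\psi\gamma^2$. Hence

$$
\gamma=-\frac{\bar\psi}{2\beta}+\frac{\bar\psi_x}{4\beta^2}-\frac{\bar\psi_{xx}+m\bar\psi}{8\beta^3}+O(\beta^{-4}),
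$$

and (3) gives

$$
\partial_x\log|\Phi|=\beta\,\frac{1-|\gamma|^2}{1+|\gamma|^2}
=\beta-\frac m{2\beta}+\frac{m_x}{4\beta^2}+\frac{|\psi_x|^2-m^2-m_{xx}}{8\beta^3}+O(\beta^{-4}).
$$

On the other hand, $h_n=-\sinh(ny)/n=-y-n^2y^3/6+\dots$, so (11) gives

$$
\partial_x\log|\Phi|=\frac1{\sinh y}-\frac y2u_{xx}+\frac{y^2}4u_{xxx}-\frac{y^3}{12}\big(u_{xxxx}+u_{xx}+\partial_x\partial_gu\big)+O(y^4).
$$

Comparing the coefficients of $y$ and $y^3$,

$$
u_{xx}=m-1,\qquad 3\big(|\psi_x|^2-(m-1)^2\big)=m_{xx}-2\,\partial_x\partial_gu. \tag{A1}
$$

Equation (2) implies $m_t+J_x=0$ and $J_t+Q_x=0$, where $Q=4|\psi_x|^2-m_{xx}-2m^2$. The first law shows that $u_{xt}+J$ is independent of $x$.

Suppose that all ${\rm Re}\,k_j\ne0$. As $x\to+\infty$, a single exponential dominates $\tau$, and $\psi$ tends to a unimodular multiple of $e^{2it}$, together with its derivatives. Hence $u_{xt}=-J$. The second law then shows that $u_{tt}-Q$ is independent of $x$, and the same limit gives $u_{tt}=Q+2$. Both identities extend to the remaining $k_j$, and to the exact gas, by continuity. Therefore

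$$
u_{tt}+4u_{xx}=4|\psi_x|^2-m_{xx}-2(m-1)^2 .
$$

Eliminating $|\psi_x|^2$ with (A1) gives (13). ∎

## APPENDIX B: ESTIMATES FOR LOGARITHMIC POTENTIALS

Let $P$ be a nonzero polynomial of degree at most $d$ with values in a Hilbert space. The function $f=\log\|P\|^2$ is subharmonic and equals $2\deg P\,\log|\omega|+O(1)$ at infinity. By the Riesz decomposition [19],

$$
f(\omega)={\rm const}+2\int\log|\omega-\zeta|\,d\nu(\zeta),\qquad \nu\ge0,\quad\nu(\mathbb C)\le d. \tag{B1}
$$

**Lemma 3.** *Let $\omega$ be a random complex number with density at most $1/(\pi r^2)$, and write $f'=\partial f/\partial\omega$.*

*(a) $\mathbb E|f'(\omega)|\le2d/r$.*

*(b) For $0<|q|\le r/2$,*

$$
\mathbb E\big|f(\omega+q)-f(\omega)-2\,{\rm Re}(qf'(\omega))\big|+|q|\;\mathbb E\big|f'(\omega+q)-f'(\omega)\big|\le Cd\,\frac{|q|^2}{r^2}\log\frac r{|q|}.
$$

*(c) For a centered circular Gaussian $\xi$ with $\mathbb E|\xi|^2\le1$, and $0<r_0\le r$,*

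$$
\mathbb E\big|\log\mathbb E_\xi e^{f(\omega+\xi)}-f(\omega)\big|\le\frac{4d}r+\frac{d^2}{r^2}\Big(1+2\log\frac r{r_0}\Big)+\frac{d\,r_0^2}{r^2}.
$$

*Proof.* For nonincreasing $g\ge0$ and any $\zeta$, rearrangement gives

$$
\mathbb E\,g(|\omega-\zeta|)\le\frac2{r^2}\int_0^rg(y)\,y\,dy. \tag{B2}
$$

Part (a) is the case $g(y)=1/y$.

For (b), put $y=\omega-\zeta$ in (B1). The two kernels are $\log|1+q/y|-{\rm Re}(q/y)$ and $q/(y+q)-q/y$. On $|y|\ge2|q|$ both are bounded by $2|q|^2/|y|^2$, and we apply (B2). On $|y|<2|q|$ their absolute integrals are at most $C|q|^2$, by scaling.

For (c), the quantity inside the modulus is nonnegative, because $\|P\|^2$ is subharmonic. For $y>0$,

$$
\log\Big(1+\frac{|\xi|}y\Big)\le\frac{|\xi|}{\max(y,r_0)}+\log_+\frac{r_0}y .
$$

Hence $f(\omega+\xi)-f(\omega)\le2|\xi|I_1+2I_2$, where

$$
I_1=\int\frac{d\nu(\zeta)}{\max(|\omega-\zeta|,r_0)},\qquad I_2=\int\log_+\frac{r_0}{|\omega-\zeta|}\,d\nu(\zeta).
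$$

Gaussian concentration gives $\log\mathbb E_\xi e^{2I_1|\xi|}\le2I_1+I_1^2$. By (B2) and the Cauchy–Schwarz inequality,

$$
\mathbb EI_1\le\frac{2d}r,\qquad \mathbb EI_1^2\le\frac{d^2}{r^2}\Big(1+2\log\frac r{r_0}\Big),\qquad \mathbb EI_2\le\frac{d\,r_0^2}{2r^2}.
$$

Adding these bounds proves (c). ∎

*Proof of Lemma 2.* Both ensembles are closed under deterministic shifts of $T$, so for the first bound we may take $v=0$.

In the exact gas, $\tau$ is the squared $L^2(\xi)$ norm of a polynomial in $T_n$ of degree at most $N^2$. Condition on the other parameters. Lemma 3(a) gives $\mathbb E|\partial_nu|\le2N^2/r_n=2N\varepsilon^n$.

In the clustered gas, $\partial_n=2\sum_jk_j^n\,\partial/\partial b_j$. By (9), $\tau=|e^{-b_j}|^2\|P(e^{2b_j})\|^2$, where $P$ has degree at most 1 and does not depend on $b_j$. By (B1),

$$
\Big|\frac{\partial u}{\partial b_j}\Big|\le1+2\int\frac{d\nu(\zeta)}{|1-\zeta e^{-2b_j}|}.
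$$

On the cylinder $\mathbb C/2\pi i\mathbb Z$, the integrand is bounded by a constant plus two singularities of inverse-distance type, uniformly in $\zeta$. The density of $b_j$ is bounded, so $\mathbb E|\partial u/\partial b_j|\le C$. Summing over $j$ gives $\mathbb E|\partial_nu|\le CN\varepsilon^n$.

The second bound in (14) follows by integrating the first along the segment from $v'$ to $v$. ∎
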